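\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{innerax}{Axiom}
\newenvironment{axiom}[2]{\renewcommand\theinnerax{#1}\innerax[#2]\mbox{}\\}{\endinnerax}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vz}{\mathbf{z}}

\title{Polarization in Networks:\\ A Characterization without Predefined Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Esteban--Ray index and its extension to networks rest on an assumed functional form, and they jump when two arbitrarily close groups are recorded as one. We characterize polarization on weighted networks with no functional form and no such jump. Four ordinal axioms single out one ordering, given by the mean distance between two random individuals minus the mean of the smallest distance among three. The network index of Huremovi\'c and Ozkes satisfies three of the four. It fails only the requirement that groups at distance zero count as one. The new index has no parameters, satisfies the Esteban--Ray axioms, reduces to the Reynal-Querol index for categorical data, and applies to ungrouped data in any dimension.
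\end{abstract}

\noindent\textbf{JEL codes:} D63, D74, D85

\noindent\textbf{Keywords:} continuity, measurement, networks, polarization, transfer principle

\section{Introduction}

A society is polarized when it falls into a few large camps that are cohesive inside and far from one another. \citet{ER} (henceforth ER) turned this description into the index
\[
\sum_i\sum_j \pi_i^{1+\alpha}\pi_j\, d_{ij},
\]
where $\pi_i$ is the share of group $i$ and $d_{ij}$ is the distance between groups $i$ and $j$. \citet{HO} (henceforth HO) carried ER's axioms from the real line to weighted networks, which cover voting records, language trees and multidimensional attributes. They found that only $\alpha=1$ survives. We write $H$ for the resulting index.

Two difficulties have accompanied this approach from the start. The first is that the axioms are imposed only after polarization has been assumed to be a sum of pairwise antagonisms, each depending on a group size and a distance. The axioms involve at most three groups, so what the index says about larger societies depends on this assumption. The second is that the groups must be given. Cutting every group into $k$ equal parts, however close together, multiplies the index by about $k^{-\alpha}$. \citet{DER} already point to this discontinuity and to the need to group the data in advance. On networks the problem is acute, because when nodes are persons $H$ is proportional to the average distance and cannot detect camps. HO end their paper by asking for measures that respond to the structure inside groups, and for characterizations outside the identification-alienation framework.

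This paper removes both difficulties. We allow a measure to be any continuous function of distances and shares, and we show that four ordinal axioms determine it up to an increasing transformation. If $X,Y,Z$ are independent random members of the population, the measure is
\begin{equation}\label{eq:Q}
Q=\tfrac12\Big(\E\, d(X,Y)-\E\min\{d(X,Y),\,d(X,Z),\,d(Y,Z)\}\Big).
\end{equation}
In words, the closest two of three people identify with each other and are alienated from the third, and $Q$ measures the gap between these two relations.

Our first axiom says that groups at distance zero are one group. The second is a transfer principle based on the old observation that cohesion is more divisive when it is directed against outsiders \citep{Coser}. Call someone a \emph{common outsider} of a pair if she is farther from both of its members than they are from each other. The principle says that polarization does not fall when one pair draws closer and another pair, with no more common outsiders, moves apart by the same amount. For incomes, the Pigou--Dalton transfer principle yields only the Lorenz partial order \citep{Atkinson}. Here the outcome is very different. The two axioms rank \emph{any} two networks with the same mean distance, and they force the measure to depend only on the two expectations in \eqref{eq:Q} (Theorem~\ref{thm:two}).

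The third axiom asks that the direction of the effect of a rapprochement be judged consistently across societies. The fourth is Axiom 3 of HO. Together the four characterize $Q$ (Theorem~\ref{thm:main}), and HO's other two axioms follow (Proposition~\ref{prop:ER}). The index $H$ satisfies all four except the first, and no identification-alienation measure satisfies both the first and the fourth (Proposition~\ref{prop:imp}).

Finally, we give a second characterization of $Q$ in which outsiders are never mentioned (Theorem~\ref{thm:card}). Again $H$ satisfies every axiom but the first.

\medskip
\noindent\textbf{\large Related literature}
\medskip

\noindent The grouping problem has been addressed in several ways. \citet{DER} replace group size by a density on the line, which keeps the functional form and a free exponent and excludes atoms. \citet{EGR} choose a number of groups and subtract an approximation error. The bipolarization index of \citet{FW} needs no groups, but it is built on the median of a scalar attribute. \citet{FM} use the variance of pairwise distances, without a characterization.

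On the axiomatic side, \citet{MRQ} (henceforth MRQ) treat groups that are all equally far apart, and \citet{COS} treat preference profiles. \citet{Kawada} correct ER's characterization. \citet{CR} show that more antagonism functions become admissible when individuals are indivisible. \citet{MEC} define a measure on an interval through the cost of reaching consensus. It satisfies ER's axioms when group sizes are raised to a power above one, and it then changes when a group is split. To our knowledge, no earlier work characterizes a polarization ordering on general networks without assuming a functional form.

Some of our ingredients come from other fields. The share of common outsiders is the \emph{mutual proximity} of \citet{Schnitzer}, and the remaining individuals form the \emph{local focus} of \citet{BMM}. Both notions serve data analysis rather than the measurement of polarization. Triples are the basic unit of structural balance \citep{CH}. Our use of rank-preserving transfers follows the treatment of the Gini index by \citet{BG}, and the additivity axiom in Theorem~\ref{thm:card} adapts those of \citet{Weymark} and \citet{Schmeidler}.

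Section~\ref{sec:model} sets out the model and two examples. Section~\ref{sec:ax} contains the axioms and the main results. Section~\ref{sec:disc} discusses the index and gives the second characterization, and Section~\ref{sec:conc} concludes. Four lemmas are proved in the Appendix.

\section{Networks and polarization measures}\label{sec:model}

As in HO, a population is spread over the nodes of a finite connected graph with nonnegative link lengths, and distance is the length of a shortest path. The resulting distance $d$ is a pseudometric: it is symmetric, obeys the triangle inequality, and may vanish between distinct nodes. Every pseudometric on a finite set arises in this way from a complete graph. We therefore define a \emph{network} as a pair $(d,\pi)$, where $d$ is a pseudometric on a finite set of nodes and $\pi$ is a vector of nonnegative shares that sum to one. Any pair $e=ij$ of distinct nodes is a \emph{link}, of length $d_e$. Working with shares makes HO's homotheticity automatic.

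A \emph{polarization measure} is a real function $\Pol$ on networks that meets the following assumption.

\begin{assumption}[Regularity]\label{ass}
The value of $\Pol$ does not change when nodes are relabeled, or when a node of share zero is dropped and the other distances are kept. On each fixed set of nodes, $\Pol$ is jointly continuous in $(d,\pi)$.
\end{assumption}

All ER indices meet this assumption. Let $X,Y,Z$ be drawn independently from $\pi$, and put
\[
G=\E\,d(X,Y),\qquad M=\E\min\{d(X,Y),d(X,Z),d(Y,Z)\},\qquad Q=\tfrac12(G-M).
\]
Thus $G$ is Gini's mean difference. If $\ell_1\le\ell_2\le\ell_3$ denote the sides of a triangle, then $Q=\frac16\E(\ell_2+\ell_3-2\ell_1)$ for the triangle $XYZ$. Separating the draws in which a node is repeated gives
\begin{equation}\label{eq:expand}
Q=\sum_i\sum_j\pi_i^2\pi_jd_{ij}+\sum_{\{i,j,k\}}\pi_i\pi_j\pi_k\,(\ell_2+\ell_3-2\ell_1),
\end{equation}
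where the last sum runs over sets of three distinct nodes. The first term is $H$. The second is nonnegative, and it records identification between nodes that are close without being identical. In particular, $M<G$ whenever $G>0$.

\subsection{Examples}

\paragraph{Legislatures.}
Let the distance between two of $N$ legislators be the share of bills on which they disagree. In one chamber, two equal blocs oppose each other on every bill. In another there are no blocs, and every two legislators disagree on half of the bills.\footnote{The rows of a Hadamard matrix give such voting records.} With legislators as nodes, $H$ equals $1/(2N)$ in the first chamber and $(N-1)/(2N^2)$ in the second, so it barely separates them. With blocs as nodes, its value for the first chamber jumps to $1/4$. That coding requires a judgment by the analyst as soon as members occasionally break ranks.

The index $Q$ equals $1/4$ in the first chamber under either coding, and $(N-1)/(2N^2)$ in the second. If each member of the first chamber breaks ranks on at most a share $\epsilon$ of the bills, then $Q\ge 1/4-2\epsilon$ by Proposition~\ref{prop:lip} below.

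\paragraph{Several attributes.}
Suppose that religion and language each divide a population in half, and that distance counts the attributes on which two people differ. Then $G=1$ however the attributes are related. We have $Q=1/2$ when the two divisions coincide, and $Q=5/16$ when they cut across each other independently.

\section{Common outsiders and axiomatization}\label{sec:ax}

We label new axioms by letters and keep HO's numbers for theirs. The first axiom says that polarization depends on where people are, and not on how the analyst files them.

\begin{axiom}{A}{Merging}
Data: A network with two nodes $i,j$ such that $d_{ij}=0$.\\
Statement: Replacing $i$ and $j$ by one node with share $\pi_i+\pi_j$ leaves $\Pol$ unchanged.
\end{axiom}

The next two axioms concern only \emph{networks of individuals}, which have $N\ge3$ nodes of share $1/N$ each. Such a network is \emph{generic} if its link lengths are positive and distinct and all triangle inequalities are strict. A change of lengths is \emph{small} if the network stays generic and the links keep their ranking by length. Individual $k$ is a \emph{common outsider} of the link $e=ij$ if $d_{ik}>d_{ij}$ and $d_{jk}>d_{ij}$. We write $m_e$ for the number of common outsiders of $e$.

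\begin{axiom}{B}{Transfer}
Data: A generic network of individuals and two links $e,f$ with $m_e\ge m_f$.\\
Statement: A small change that shortens $e$ and lengthens $f$ by the same amount does not lower $\Pol$.
\end{axiom}

A pair with many common outsiders lies inside a camp, and a pair with few straddles a divide. The transfer thus tightens a camp and widens a divide, while total distance stays fixed. With three individuals, moving one of the closest two toward her partner and away from the third is such a transfer, and it is the move in HO's Axiom 2. When $m_e=m_f$, Axiom B applies in both directions and implies indifference. It says nothing about the size of any effect.

\begin{axiom}{C}{Consistency}
Data: A link $e$ in a generic network of $N$ individuals, and a link $e'$ in a generic network of $N'$ individuals, with $m_e/N<m_{e'}/N'$.\\
Statement: If some small shortening of $e$ does not lower $\Pol$, then no small shortening of $e'$ lowers $\Pol$.
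\end{axiom}

Axiom C does not say that a rapprochement ever raises polarization. Both $G$ and $H$ satisfy Axioms B and C, since on networks of individuals they are proportional to total distance. The last axiom is HO's, written in shares.

\begin{axiom}{3}{Dissolving the middle}
Data: Three nodes $x,y,z$ with shares $(1-2q,q,q)$ and distances $d_{xy}=d_{xz}=\delta>0$ and $d_{yz}=c\delta$, where $1<c\le2$.\\
Statement: $\Pol$ is strictly increasing in $q\in(0,\frac12]$.
\end{axiom}

We first determine what Axioms A and B imply by themselves.

\begin{theorem}\label{thm:two}
A polarization measure $\Pol$ satisfies Axioms A and B if and only if $\Pol=\Phi(G,M)$ for a function $\Phi$ that is nonincreasing in its second argument.
\end{theorem}

The difficulty is that Axiom B gives no rate of exchange between links with different numbers of outsiders. To obtain one, we add three individuals to a large population. Depending on how ties are broken, one link among them can have as many outsiders as any link of the original population, so it can trade length with each of them. This forces the rate of exchange to be linear. The three added individuals play the part of the engine in Carnot's argument, and their share vanishes in the limit.

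\begin{proof}
For a pseudometric on $N$ individuals, let $S$ be the sum of all link lengths, and let $T$ be the sum over all triples of the shortest side. Then $G=2S/N^2$ and $M=6T/N^3$.

\emph{Sufficiency.} Merging nodes at distance zero affects neither $G$ nor $M$. In a generic network, $e$ is the shortest side of exactly $m_e$ triples. A small change that adds $\epsilon$ to $d_e$ therefore adds
\begin{equation}\label{eq:marg}
\frac{2\epsilon}{N^2}\Big(1,\ \frac{3m_e}{N}\Big)
\end{equation}
to $(G,M)$. So the transfer in Axiom B fixes $G$ and does not raise $M$.

\emph{Necessity.} Let $(d,\pi)$ and $(d',\pi')$ have the same value of $G$, and let their values of $M$ satisfy $M\le M'$. It suffices to prove that $\Pol(d,\pi)\ge\Pol(d',\pi')$. If $G=0$, both networks reduce to a single node by Axiom A and Assumption~\ref{ass}. So let $G>0$.

Suppose first that $M<M'$. Choose share vectors $\pi^n\to\pi$ and $\pi'^n\to\pi'$ whose entries are multiples of $1/n$. Let $d_n$ be the pseudometric on $n$ points that has $n\pi_i^n$ copies of each node $i$ of the first network. Define $d_n'$ in the same way from the second network, and multiply it by the factor that makes $S(d_n')=S(d_n)$. This factor tends to one, so $T(d_n)<T(d_n')$ for large $n$.

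The Appendix defines a network $[d_n,\va]$ of $2n+3$ individuals by doubling every point of $d_n$ and adding three individuals at distances given by a vector $\va$. A single $\va$ is admissible for $d_n$ and $d_n'$ for all large $n$, and Lemma~\ref{lem:global} gives
\[
\Pol[d_n,\va]\ge\Pol[d_n',\va].
\]
By Axiom A, the left side is the value of a network on a fixed set of nodes: the original nodes, with shares $2n\pi^n/(2n+3)$, and three others, each with share $1/(2n+3)$. By Assumption~\ref{ass} it tends to $\Pol(d,\pi)$. Likewise, the right side tends to $\Pol(d',\pi')$.

Now suppose that $M=M'$. Split each node of the second network into $k$ equal parts at distance zero, and then add $\epsilon>0$ to every link. This raises $G$ by $\epsilon\gamma_2$ and $M'$ by $\epsilon\gamma_3$, where $\gamma_r$ is the probability that $r$ draws hit $r$ different nodes. Fix $k$ so large that $\gamma_3/\gamma_2>M'/G$, which is possible because $M'<G$. After distances are rescaled to restore $G$, the new network has a value of $M$ strictly above $M'$. Apply the first case and let $\epsilon\to0$.
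\end{proof}

The other two axioms determine how $G$ is traded against $M$.

\begin{theorem}\label{thm:main}
A polarization measure $\Pol$ satisfies Axioms A, B, C and 3 if and only if $\Pol=\varphi(Q)$ for a continuous and strictly increasing function $\varphi$.
\end{theorem}

\begin{proof}
On the networks of Axiom 3, direct computation gives $(G,M)=\delta\,\vz_c(q)$, where
\begin{equation}\label{eq:path}
\vz_c(q)=\big(4q-6q^2+2(c-1)q^2,\ \ 6q^2(1-2q)\big).
\end{equation}

\emph{Sufficiency.} Axioms A and B follow from Theorem~\ref{thm:two}. By \eqref{eq:marg}, a small shortening of $e$ lowers $Q$ exactly when $m_e/N<1/3$, which gives Axiom C. By \eqref{eq:path},
\[
Q=\delta\big(2q-6q^2+6q^3+(c-1)q^2\big),\qquad \frac{\partial Q}{\partial q}=2\delta\big((1-3q)^2+(c-1)q\big)>0,
\]
which gives Axiom 3.

\emph{Necessity.} Write $\Pol=\Phi(G,M)$ as in Theorem~\ref{thm:two}, and let $R=\{(G,M):0<M<G\}$. By Lemma~\ref{lem:range}, $\Phi$ is defined and continuous on $\{0\le M<G\}$, and $\Phi(\cdot,0)$ is continuous on $[0,\infty)$.

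Let $\theta$ be the infimum of $m_e/N$ over all links $e$, in all generic networks of individuals, that admit a small shortening which does not lower $\Pol$. Put $\theta=1$ if there is no such link. A small lengthening is the reverse of a small shortening. So, by Axiom C and the definition of $\theta$, a small lengthening of $e$ does not raise $\Pol$ if $m_e/N>\theta$, and it raises $\Pol$ if $m_e/N<\theta$.

\emph{Step 1. Let $0<s<1$. Along lines in $R$ with direction $(1,3s)$, the function $\Phi$ is nonincreasing if $s>\theta$ and nondecreasing if $s<\theta$.}

Let $s>\theta$ and $\vz\in R$. By Lemma~\ref{lem:range}, some generic network with $(G,M)=\vz$ has a link $e$ with $s':=m_e/N\in(\theta,s)$. Lengthen this link. By \eqref{eq:marg} and the monotonicity of $\Phi$ in $M$, for all sufficiently small $t>0$,
\[
\Phi\big(\vz+t(1,3s)\big)\le\Phi\big(\vz+t(1,3s')\big)\le\Phi(\vz).
\]
A continuous function on an interval that has this property at every point is nonincreasing. If $s<\theta$, choose $s'\in(s,\theta)$, and both inequalities are reversed.

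\emph{Step 2. $\theta=1/3$.}

From \eqref{eq:path},
\begin{equation}\label{eq:third}
\vz_1(\tfrac13)-\vz_1(\tfrac13+h)=6h^2\,(1,\ 1+2h).
\end{equation}
So for small $h\neq0$, and then for $c>1$ close enough to one, $\vz_c(\frac13)-\vz_c(\frac13+h)=t(1,3s)$ with $t>0$ and $s$ as close to $1/3$ as we wish. Both points lie in the convex set $R$. If $\theta<1/3$, take $h<0$ and $s>\theta$. Then Step 1 gives $\Phi(\vz_c(\frac13))\le\Phi(\vz_c(\frac13+h))$. If $\theta>1/3$, take $h>0$ and $s<\theta$, which gives the opposite inequality. Each case contradicts Axiom 3.

\emph{Step 3. Conclusion.}

Letting $s$ tend to $1/3$ from both sides in Step 1 shows that $\Phi$ is constant in the direction $(1,1)$. By continuity, $\Phi(G,M)=\Phi(G-M,0)$. Hence $\Pol=\varphi(Q)$ for the continuous function $\varphi(t)=\Phi(2t,0)$. In Axiom 3 with $c=2$, the value of $Q$ increases through the whole interval $(0,\delta/2]$, and $\delta$ is arbitrary. So $\varphi$ is strictly increasing on $(0,\infty)$, and by continuity on $[0,\infty)$.
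\end{proof}

None of the four axioms can be dropped. The index $H$ satisfies all but Axiom A, and $G$ satisfies all but Axiom 3. The measure $Q(\sqrt d,\pi)$ satisfies Axioms A, C and 3, because taking square roots preserves both pseudometrics and rankings. It is not a function of $Q$, so it violates Axiom B. Finally,
\[
G-M+\tfrac12\max\{0,\ M-G/2\}
\]
satisfies Axioms A and B by Theorem~\ref{thm:two}. It equals $2Q$ on three-node networks, where $M\le G/3$, so it satisfies Axiom 3. It is not a function of $Q$, so it violates Axiom C.

We did not assume HO's Axioms 1 and 2, or that polarization peaks at two equal camps. All three properties follow.

\begin{proposition}\label{prop:ER}
Let a network have three nodes $x,y,z$ with positive shares $p,q,r$.
\begin{enumerate}
\item[(i)] Suppose that $p>q=r$ and $0<d_{yz}\le d_{xy}\le d_{xz}$. Replacing $y$ and $z$ by one node of share $2q$ at distance $(d_{xy}+d_{xz})/2$ from $x$ raises $Q$.
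\item[(ii)] Suppose that $p>r$ and $d_{xz}>d_{xy}>d_{yz}$. Lengthening $xy$ and shortening $yz$ by the same sufficiently small amount raises $Q$.
\end{enumerate}
Moreover, every network of diameter $\bar d>0$ satisfies $Q\le\bar d/4$. Equality holds if and only if the population consists of two equal halves, with distance zero inside each half and distance $\bar d$ between them.
\end{proposition}

Parts (i) and (ii) contain HO's Axioms 1 and 2.\footnote{In Axiom 1 the two pooled groups must be at a positive distance, as they are in ER. At distance zero a strict increase would contradict Axiom A.}

\begin{proof}
By \eqref{eq:expand}, the change in (i) is $2q^2(p-q)d_{yz}>0$. The change in (ii), per unit of length, is $pq(p+q)-qr(q+r)+3pqr>0$.

For the bound, let $p_t$ be the probability that $d(X,Y)>t$, and let $r_t$ be the probability that all three sides of $XYZ$ exceed $t$. Then
\begin{equation}\label{eq:layer}
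Q=\tfrac12\int_0^{\bar d}(p_t-r_t)\,dt.
\end{equation}
We bound $r_t$ by the argument of \citet{Goodman}. If $I_{XY}$ is the indicator of $d(X,Y)>t$, then
\[
I_{XY}I_{XZ}I_{YZ}\ge I_{XY}I_{XZ}+I_{XY}I_{YZ}-I_{XY}.
\]
Also $\E[I_{XY}I_{XZ}]=\E[\E(I_{XY}\mid X)^2]\ge p_t^2$. Hence $r_t\ge2p_t^2-p_t$, so $p_t-r_t\le2p_t(1-p_t)\le\frac12$ and $Q\le\bar d/4$.

Since $p_t$ and $r_t$ are right-continuous step functions, equality requires $p_t=\frac12$ and $r_t=0$ on $[0,\bar d)$. The condition $r_0=0$ allows at most two occupied positions. The condition on $p_t$ makes their shares equal and their distance $\bar d$. The converse is immediate.
\end{proof}

\section{Discussion}\label{sec:disc}

We now describe how $Q$ responds to the structure of a network, relate it to earlier indices, and derive it again without Axioms B and C.

\subsection{Network structure and endogenous groups}

Suppose that link lengths are distinct, and let $s_{ij}$ be the population share of the common outsiders of $ij$. Then
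\[
Q=\tfrac12\sum_i\sum_j\pi_i\pi_j\,(1-3s_{ij})\,d_{ij}.
\]
The distance between two people adds to polarization when less than a third of society is foreign to both. When more than a third is, their distance counts as dissent within a camp and reduces polarization. The network itself thus decides who identifies with whom. The threshold of one third was not assumed. It comes from Axiom 3, just as $\alpha=1$ does in HO.

Because no grouping is involved, $Q$ is stable under errors in the data.

\begin{proposition}\label{prop:lip}
Let $(X,X')$ and $(Y,Y')$ be independent draws from any joint distribution with marginals $\pi$ and $\pi'$. Then
\[
|Q(d,\pi)-Q(d',\pi')|\le\E\,|d(X,Y)-d'(X',Y')|.
\]
\end{proposition}

\begin{proof}
The quantity $\ell_2+\ell_3-2\ell_1$ is the maximum of three linear forms in the sides, with coefficients $1$ and $-2$. So it changes by at most twice the sum of the absolute changes in the sides. Apply this to three independent draws, take expectations, and divide by six.
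\end{proof}

Formula \eqref{eq:Q} and this bound also apply to any distribution with finite mean distance on a separable metric space. One index therefore covers discrete, continuous and mixed populations. In a random sample of size $N$, the average $\widehat Q$ of $(\ell_2+\ell_3-2\ell_1)/6$ over all triples is unbiased for $Q$. If distances are at most $\bar d$, then in any dimension\footnote{This is the inequality of \citet[Section 5]{Hoeffding}. A U-statistic of order $r$, whose kernel takes values in an interval of length $L$, deviates from its mean by at least $\epsilon$ with probability at most $2\exp(-2\lfloor N/r\rfloor\epsilon^2/L^2)$. Here $r=3$ and $L=\bar d/3$.}
\[
\Pr\big(|\widehat Q-Q|\ge\epsilon\big)\le2\exp\big(-18\lfloor N/3\rfloor\epsilon^2/\bar d^{\,2}\big).
\]

\subsection{Relation to earlier indices}

The discontinuity of the ER indices cannot be repaired by choosing other identification or alienation functions.

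\begin{proposition}\label{prop:imp}
No polarization measure of the form $\sum_i\sum_j\pi_i\pi_j\,\tau(\pi_i,d_{ij})$ with $\tau(\cdot,0)=0$ satisfies both Axiom A and Axiom 3.
\end{proposition}

\begin{proof}
On $N$ individuals such a measure equals $\E\,\psi_N(d(X,Y))$, where $\psi_N=\tau(1/N,\cdot)$. Applying Axiom A to populations that occupy two positions gives $\psi_N=\psi_{NN'}=\psi_{N'}$. By Axiom A and Assumption~\ref{ass}, it follows that $\Pol=\E\,\psi(d(X,Y))$ on all networks, for one continuous function $\psi$. Letting $c\downarrow1$ in Axiom 3 shows that $\psi(\delta)(4q-6q^2)$ is nondecreasing in $q\in(0,\frac12]$. This forces $\psi\equiv0$, which violates Axiom 3.
\end{proof}

Still, $Q$ agrees with the earlier indices where the groups are unambiguous. By \eqref{eq:expand}, $Q=H$ when there are two groups or when all links have the same length. With unit lengths, $4Q$ is the Reynal-Querol index $4\sum_i\pi_i^2(1-\pi_i)$ characterized by MRQ. Theorem~\ref{thm:two} shows that there is only one way to extend this case.

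\begin{corollary}
If a polarization measure satisfies Axioms A and B and equals $H$ on networks whose links all have the same length, then it equals $Q$.
\end{corollary}

\begin{proof}
Take $n$ equidistant nodes. As the shares move from two equal groups to the uniform distribution, $M/G$ moves continuously from $0$ to $1-2/n$. By varying $n$ and the common length, these networks attain every possible value of $(G,M)$. So they determine the function $\Phi$ of Theorem~\ref{thm:two}.
\end{proof}

Language trees give another comparison. Suppose that the relation $d_{ij}\le t$ partitions the nodes into families for each $t\geq 0$. Then \eqref{eq:layer} becomes
\[
Q=\int_0^\infty\sum_{\text{families $F$ at depth $t$}}\pi(F)^2\big(1-\pi(F)\big)\,dt.
\]
\citet{DOW} compute the Reynal-Querol index separately at each level of such a tree. The axioms say that these levels should be added, with weights proportional to their thickness.

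\subsection{The role of common outsiders}

One may suspect that Axioms B and C deliver $Q$ only because they single out common outsiders. We show that the same index follows from two cardinal axioms that do not mention them. Call two pseudometrics $d,d'$ on the same nodes \emph{aligned} if no node ranks two others in opposite ways, that is, if there are no $i,j,k$ with $d_{ij}<d_{ik}$ and $d'_{ij}>d'_{ik}$.

\begin{axiom}{D}{Aligned attributes}
Data: Two networks $(d,\pi)$ and $(d',\pi)$ with $d$ and $d'$ aligned.\\
Statement: $\Pol(d+d',\pi)=\Pol(d,\pi)+\Pol(d',\pi)$.
\end{axiom}

\begin{axiom}{E}{Average distance}
Data: A network of individuals whose shortest link is $jk$. It is generic except that $d_{jl}=d_{kl}$ for every other individual $l$.\\
Statement: For any third individual $i$, lengthening $ij$ and shortening $ik$ by the same sufficiently small amount leaves $\Pol$ unchanged.
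\end{axiom}

Axiom D says that divisions which nowhere cut across each other add up. Axiom E says that only a person's average distance to two close and interchangeable people matters. Every ER index satisfies both.

\begin{theorem}\label{thm:card}
A polarization measure $\Pol$ satisfies Axioms A, D, E and 3 if and only if $\Pol=KQ$ for a constant $K>0$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Under aligned pseudometrics every triangle has a side that is shortest for both, which gives Axiom D. In Axiom E, total distance is fixed, the changes in the triples $ijl$ and $ikl$ cancel, and the shortest side of $ijk$ does not move. Axioms A and 3 hold by Theorem~\ref{thm:main}.

\emph{Necessity.} Fix $N\ge3$ individuals. Let $\one$ be the metric with all lengths one. For a set $L$ of links with indicator $\one_L$, put $\nu(L)=\Pol(\one+\one_L)-\Pol(\one)$. By M\"obius inversion, $\nu(L)=\sum_{\emptyset\ne J\subseteq L}\mu_J$ for unique numbers $\mu_J$. We claim that
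\begin{equation}\label{eq:mobius}
\Pol(d)=\sum_{J\neq\emptyset}\mu_J\min_{e\in J}d_e .
\end{equation}
Fix an order of the links. The pseudometrics that are nondecreasing along it form a convex cone with nonempty interior. On this cone $\Pol$ is additive and continuous, hence linear, and the right side of \eqref{eq:mobius} is linear too. The two sides agree at every $\one+\one_L$, because $\sum_J\mu_J=\Pol(2\cdot\one)-\Pol(\one)=\Pol(\one)$. As $L$ runs over the final segments of the order, these points lie in the cone and span the space. This proves \eqref{eq:mobius}.

Let $e,f\notin L$ be links with no common endpoint. Then $\one+\one_{L\cup\{e\}}$ and $\one+\one_{L\cup\{f\}}$ are aligned. So are $\one+\one_{L\cup\{e,f\}}$ and $\one+\one_L$, and the two pairs have the same sum. Axiom D gives
\[
0=\nu(L\cup\{e,f\})-\nu(L\cup\{e\})-\nu(L\cup\{f\})+\nu(L)=\sum_{J\subseteq L}\mu_{J\cup\{e,f\}}.
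\]
By induction on the size of $L$, we get $\mu_J=0$ whenever $J$ contains two disjoint links. The remaining sets are stars and triangles. By invariance under relabeling, all stars with $r$ links share a coefficient $\mu_r$, and all triangles share a coefficient $\mu_\triangle$.

Now make the change in Axiom E, of size $\epsilon$, in a network where exactly $r$ links at $i$ are longer than $ij$. Every $r\in\{0,\dots,N-3\}$ is possible, with lengths in $(1,2)$. In \eqref{eq:mobius}, the changes in sets that contain only one of $ij$ and $ik$ cancel in pairs, by exchanging $j$ and $k$. The triangle $ijk$ is unaffected. The minimum over a star containing both links falls by $\epsilon$ if its other links are among the $r$ longer ones, and is unchanged otherwise. Hence $\sum_{t=0}^r\binom rt\mu_{t+2}=0$ for each such $r$, and so $\mu_2=\dots=\mu_{N-1}=0$.

Only single links and triangles remain, so $\Pol=\alpha_NG+\beta_NM$ on $N$ individuals. By Axiom A, the coefficients for $N$ and for $N'$ both equal those for $NN'$. By Axiom A and Assumption~\ref{ass}, $\Pol=\alpha G+\beta M$ on all networks. Letting $c\downarrow1$ in Axiom 3 and using \eqref{eq:third} shows that $-6(\alpha+\beta)h^2-12\beta h^3$ is nondecreasing in $h$ near zero. So $\alpha+\beta=0$ and $\Pol=2\alpha Q$. Axiom 3 then gives $\alpha>0$.
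\end{proof}

\section{Conclusion}\label{sec:conc}

Polarization in networks can be measured without assuming a functional form and without deciding in advance what the groups are. An ordinal and a cardinal set of axioms lead to the same index. In each case the index of HO satisfies every axiom except that groups at distance zero count as one, and imposing that requirement adds the second term in \eqref{eq:expand}.

The results have two limits. First, they use axioms beyond those of ER and HO. Some addition is unavoidable, since those axioms are silent on networks with more than three groups. Second, the proofs use the whole class of networks. The index is defined on any smaller domain, such as the real line, but we do not claim that axioms stated only on that domain characterize it. It also remains open whether $Q$ arises as the equilibrium level of conflict in a game where alliances form endogenously.

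\appendix
\section{Appendix: Proofs}

All networks here are networks of individuals, so we omit $\pi$. In Lemmas~\ref{lem:chamber}--\ref{lem:global}, $\Pol$ is a polarization measure that satisfies Axiom B.

Let $\prec$ be a strict total order on the links. A pseudometric $d$ \emph{fits} $\prec$ if $e\prec f$ implies $d_e\le d_f$. The \emph{level} $m_e$ of $e=ij$ under $\prec$ is the number of individuals $k$ with $ij\prec ik$ and $ij\prec jk$. For every $d$ that fits $\prec$,
\[
S(d)=\sum_ed_e,\qquad T(d)=\sum_em_ed_e.
\]
The generic metrics that fit $\prec$ form an open convex cone $\mathcal K_\prec$, on which levels are numbers of common outsiders. This cone is nonempty, since distinct lengths in $(1,2)$ can be assigned in any order. If $d$ fits $\prec$ and $d^*\in\mathcal K_\prec$, then $d+\epsilon d^*\in\mathcal K_\prec$ for all $\epsilon>0$.

We use one elementary fact twice. Given a function $F$ on an open convex set $\mathcal C$, call a vector $\xi$ \emph{ascending} if $F(b+t\xi)\ge F(b)$ whenever $t\ge0$ and $b,\,b+t\xi\in\mathcal C$. Then any sum $\xi_1+\dots+\xi_r$ of ascending vectors is ascending. Indeed, go from $b$ to $b+t\sum_i\xi_i$ by repeating $k$ times the steps $t\xi_1/k,\dots,t\xi_r/k$. Every stop is within $O(1/k)$ of a compact segment in $\mathcal C$, so it lies in $\mathcal C$ when $k$ is large.

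\begin{lemma}\label{lem:chamber}
Let $d$ and $d'$ fit $\prec$. If $d'-d$ is a sum of vectors $t(\one_{\{f\}}-\one_{\{e\}})$ with $t\ge0$ and $m_e\ge m_f$, then $\Pol(d')\ge\Pol(d)$. In particular, $\Pol(d')=\Pol(d)$ if the entries of $d'-d$ sum to zero within each level.
\end{lemma}

\begin{proof}
By Axiom B, each of these vectors is ascending for $\Pol$ on $\mathcal K_\prec$, and hence so is their sum. Thus $\Pol(d'+\epsilon d^*)\ge\Pol(d+\epsilon d^*)$ for $d^*\in\mathcal K_\prec$. Let $\epsilon\to0$. In the last case of the statement, both $d'-d$ and $d-d'$ are sums of transfers between links of equal level.
\end{proof}

We now define the enlarged network. Let $d$ be a pseudometric on $n\ge3$ points. A vector $\va=(a_1,a_2,a_3,a_4)$ is \emph{admissible} for $d$ if
\[
\max_e d_e<a_1<a_2<a_3<a_4<2a_1.
\]
The network $[d,\va]$ has $2n+3$ individuals. Each point of $d$ is replaced by two twins at distance zero, and we call these $2n$ individuals \emph{residents}. Residents from different points inherit their distance from $d$. The other three individuals are $u,v,w$, and for every resident $k$ we set
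\[
d_{wk}=a_1,\qquad d_{uw}=a_2,\qquad d_{uk}=d_{uv}=a_3,\qquad d_{vk}=d_{vw}=a_4.
\]
This is a pseudometric. A triangle with exactly two residents has two equal sides that exceed the third, and a triangle with at most one resident has all sides in $[a_1,2a_1)$. Counting links and triples gives
\begin{equation}\label{eq:ST}
\begin{aligned}
S[d,\va]&=4S(d)+2na_1+a_2+(2n+1)(a_3+a_4),\\
T[d,\va]&=8T(d)+12S(d)+4na_1+a_2+2na_3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:local}
Let $d$ and $d'$ be pseudometrics on the same $n$ points that fit one order $\prec$, and let $\va$ and $\va'$ be admissible for them. If $S[d,\va]=S[d',\va']$ and $T[d,\va]\le T[d',\va']$, then $\Pol[d,\va]\ge\Pol[d',\va']$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the open convex set of pairs $(d,\va)$ with $d\in\mathcal K_\prec$ and $\va$ admissible. We may assume that both pairs lie in $\mathcal C$. To see this, add $\epsilon d^*$ with $d^*\in\mathcal K_\prec$ to both $d$ and $d'$, which preserves the hypotheses for small $\epsilon$, and let $\epsilon\to0$ at the end.

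For $r\in\{0,\dots,2n\}$, define an order $\prec_r$ on the links of the enlarged network. The links between twins come first. The other links between residents come next, in blocks of four ordered by $\prec$. The links of lengths $a_1,a_2,a_3,a_4$ follow in that order, and among those of length $a_3$ we place exactly $r$ of the links $uk$ after $uv$. Every network $[d,\va]$ with $(d,\va)\in\mathcal C$ fits \emph{all} the orders $\prec_r$. The levels under $\prec_r$ are as follows, where $m_e$ is the level of $e$ under $\prec$. Links between twins never change, so we omit them.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
Links & Length & Number & Level & Outsiders under $\prec_r$\\
\midrule
copies of $e$ & $d_e$ & $4$ & $3+2m_e$ & $u,v,w$ and both copies of each outsider of $e$\\
$wk$ & $a_1$ & $2n$ & $2$ & $u,v$\\
$uw$ & $a_2$ & $1$ & $1$ & $v$\\
$uk$ before $uv$ & $a_3$ & $2n-r$ & $1$ & $v$\\
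$uv$ & $a_3$ & $1$ & $r$ & the residents $k$ with $uk$ after $uv$\\
$uk$ after $uv$ & $a_3$ & $r$ & $0$ & none\\
$vk$ and $vw$ & $a_4$ & $2n+1$ & $0$ & none\\
\bottomrule
\end{tabular}
\end{center}

Consider directions in the space of pairs $(d,\va)$. Let $\xi_0$ raise $a_4$ by $1/(2n+1)$, and let $\xi_1$ raise $a_2$ by one. Under every $\prec_r$, these add one unit of total length at levels $0$ and $1$ respectively. Let $\eta$ raise $a_3$ by one. Under $\prec_r$ it adds one unit at level $r$, together with $r$ units at level $0$ and $2n-r$ units at level $1$.

Each remaining coordinate is $a_1$ or some $d_e$. Suitably scaled, it gives a direction $\zeta$ that adds one unit at a single level $r(\zeta)$, whichever of the orders is used. Since $m_e\le n-2$, we have $r(\zeta)\le2n$. Consider the directions
\[
\eta-\xi_0-2n\,\xi_1\qquad\text{and}\qquad \zeta-\eta+r(\zeta)\,\xi_0+\big(2n-r(\zeta)\big)\xi_1 .
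\]
The first adds zero at every level under $\prec_0$. The second adds zero at every level under $\prec_{r(\zeta)}$. So these directions preserve $S$ and $T$, and by Lemma~\ref{lem:chamber} they and their negatives are ascending for $\Pol[\cdot,\cdot]$ on $\mathcal C$. The same is then true of every vector in their span $W$.

The space $W$ and the vectors $\xi_0,\xi_1$ together span all directions. So we can write
\[
(d,\va)-(d',\va')=\omega+\beta_0\xi_0+\beta_1\xi_1,\qquad\omega\in W.
\]
Comparing values of $S$ gives $\beta_0+\beta_1=0$, and comparing values of $T$ gives $\beta_1\le0$. The difference is therefore $\omega+|\beta_1|(\xi_0-\xi_1)$. The direction $\xi_0-\xi_1$ shortens a link of level $1$ and lengthens links of level $0$ by the same total, so it is ascending by Lemma~\ref{lem:chamber}. Hence the difference is ascending.
\end{proof}

\begin{lemma}\label{lem:global}
Let $d^0$ and $d^1$ be pseudometrics on the same $n$ points, with $S(d^0)=S(d^1)>0$ and $T(d^0)\le T(d^1)$. If $\va$ is admissible for both, then $\Pol[d^0,\va]\ge\Pol[d^1,\va]$.
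\end{lemma}

\begin{proof}
Write $\sigma=S(d^0)$ and $\rho=(6n+1)/(6n+3)$, and put
\[
U(d)=8T(d)+(12-4\rho)S(d).
\]
Since $T$ is a sum of minima of linear functions, $U$ is concave and positively homogeneous. It is positive when $S(d)>0$. For $t\in[0,1]$, define
\[
d^t=(1-t)d^0+td^1,\qquad
\lambda_t=\frac{(1-t)U(d^0)+tU(d^1)}{U(d^t)},\qquad
\va^t=\va+\frac{4(1-\lambda_t)\sigma}{6n+3}\,(1,1,1,1).
\]
Concavity gives $0<\lambda_t\le1$, so $\va^t$ is admissible for $\lambda_td^t$. Also $\lambda_0=\lambda_1=1$, so the path $[\lambda_td^t,\va^t]$ runs from $[d^0,\va]$ to $[d^1,\va]$.

By \eqref{eq:ST}, adding one to all coordinates of $\va$ raises $S$ by $6n+3$ and $T$ by $6n+1$. Hence, up to terms that do not depend on $t$,
\begin{align*}
S[\lambda_td^t,\va^t]&=4\lambda_t\sigma+4(1-\lambda_t)\sigma=4\sigma,\\
T[\lambda_td^t,\va^t]&=8T(\lambda_td^t)+12\lambda_t\sigma-4\rho\lambda_t\sigma=U(\lambda_td^t)=(1-t)U(d^0)+tU(d^1).
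\end{align*}
So $S$ is constant along the path and $T$ is nondecreasing.

Each difference $d^t_e-d^t_f$ is affine in $t$. We can therefore choose $0=t_0<\dots<t_k=1$ so that $d^{t_{i-1}}$ and $d^{t_i}$ fit a common order for each $i$. Multiplying by $\lambda_t$ does not affect this. Apply Lemma~\ref{lem:local} to each consecutive pair.
\end{proof}

\begin{lemma}\label{lem:range}
\begin{enumerate}
\item[(i)] Every pair $(G,M)$ with $0\le M<G$ is attained by some network. If a polarization measure equals $\Phi(G,M)$, then $\Phi$ is continuous on this set, and $\Phi(\cdot,0)$ is continuous on $[0,\infty)$.
\item[(ii)] Let $0<M<G$, and let $I\subseteq(0,1)$ be a nonempty open interval. Some generic network of $N$ individuals attains $(G,M)$ and has a link $e$ with $m_e/N\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the individuals $1,\dots,N$, and let $\prec$ order the links by their larger endpoint, with ties broken arbitrarily. For $i<j$, the link $ij$ has level $N-j$. So all the levels $0,\dots,N-2$ occur.

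Let $d^0$ place individual $N$ at distance one from all the others, who are at distance zero from each other. Let $d^1=\one$. Both fit $\prec$, and their ratios $M/G$ are $0$ and $1-2/N$. Since $G$ and $M$ are linear on pseudometrics that fit $\prec$, the nonnegative combinations of $d^0$ and $d^1$ map onto the cone $\{0\le M\le(1-2/N)G\}$ by a linear bijection. By Assumption~\ref{ass}, $\Phi$ is continuous on each such cone. Letting $N$ grow proves (i).

For (ii), take $N$ so large that $M/G<1-2/N$ and $m/N\in I$ for some $m\in\{0,\dots,N-2\}$. Fix $d^*\in\mathcal K_\prec$. For small $\epsilon>0$, the ratios of $d^0+\epsilon d^*$ and $d^1+\epsilon d^*$ lie on opposite sides of $M/G$. A positive combination of these two metrics therefore attains $(G,M)$. It belongs to $\mathcal K_\prec$, so it is generic and has a link of level $m$.
\end{proof}

\end{document}
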